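\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\se}{\stackrel{s.e.}{\sim}}

\title{A short proof of the low rank perturbation theorem for regular matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Baraga\~na and Roca
on the Weierstrass structures that can be reached from a regular matrix pencil
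by a perturbation of rank at most $r$. The interlacing conditions provide, by an
explicit formula, a common submodule of the modules of the two pencils. The
perturbation is found by enlarging it one vector at a time. No perturbation,
completion or pole assignment theorem is used.
\end{abstract}

AMS: 15A22, 15A21, 47A55

\section{Introduction}
\label{secintroduction}

The {\em low rank perturbation} problem asks how the invariants of a matrix or
a pencil can change when a term of rank at most $r$ is added to it. One may ask
for the effect of a generic perturbation (see for instance
\cite{TeDoMo08, MoDo03}), or for the list of all possible effects. This paper
is about the second question.

For square matrices under similarity, the answer is that the old and the new
invariant factors interlace with shift $r$. This is due to Thompson \cite{Th80}
for $r=1$, and to Silva \cite{Silva88} and Zaballa \cite{Za91} for every $r$.
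Zaballa obtains it from his results on pole assignment. Over the complex
numbers, Glebsky and Rivera \cite{GlRi08} deduce the general case from
Thompson's theorem by joining the two Jordan structures with a path of rank one
steps. The analogous result for the equivalence of polynomial matrices is due
to S\'a \cite{Sa79}.

Baraga\~na and Roca \cite{BaRo19} extended the interlacing criterion to two
regular pencils over a field $\FF$, provided that some point of
$\FF\cup\{\infty\}$ is an eigenvalue of neither of them (Theorem \ref{mainth}
below). Their proof is a reduction to the results just mentioned: necessity is
taken from S\'a, and sufficiency, after a change of variable, from Silva and
Zaballa. A second proof, which also removes the hypothesis on the eigenvalues,
was given in \cite{BaDoRoSt20} by a reduction to a row completion problem for
pencils. The result was extended to pencils of full rank in \cite{DoSt23}.

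Here we prove the theorem of \cite{BaRo19} directly, from nothing deeper than
the Smith form. Necessity comes from the vanishing of a single minor. For
sufficiency, the interlacing conditions let us write down a common submodule of
two $\FF[s]$-modules such that both quotients have $r$ generators
(Lemma \ref{lemmaembed}). We then extend the identification of the two copies
of this submodule to a linear bijection, one vector at a time, and the
bijection commutes with $s$ up to rank $r$ (Lemma \ref{lemmaextend}). Each step
is possible because a vector space is not the union of two proper subspaces.
The argument needs no controllability or minimal indices, no majorization, and
no reduction to rank one.

Several ingredients have earlier sources. The statement of Lemma \ref{lemmanec}
is in \cite{Sa79}, and our proof of it views invariant factors as approximation
numbers, as in \cite{Qu83}. The statement of Lemma \ref{lemmaembed} is a module
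version of a part of the S\'a--Thompson interlacing theorem \cite{Sa79, Th79}.
The change of variable is the one used in \cite{BaRo20}, following
\cite{CaSi91}. All three are proved below. The step that we believe to be new
is the argument of Lemma \ref{lemmaextend}. It combines the stepwise choice of
vectors in Hautus's proof of Heymann's lemma \cite{Ha77} with the usual
construction of a common complement of two subspaces. Studying an almost
equivariant map through its graph is also a known device (see for instance
\cite{KaPo21}).

Section \ref{secpreliminaries} fixes the notation and Section \ref{secproblem}
states the problem. The whole proof is in Section \ref{secmain}, and Section
\ref{secconclusions} contains some final comments.

\section{Preliminaries}
\label{secpreliminaries}

Throughout, $\FF$ is an arbitrary field, and dimensions are taken over $\FF$.
The material of this section is standard; see \cite[Ch.~6 and 12]{Ga74} and
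\cite[Ch.~3]{Ja85}.

The rank of a polynomial matrix is its rank over the field of rational
functions. A nonsingular $G(s)\in\FF[s]^{n\times n}$ has a {\em Smith form}:
$G=U\diag(\gamma_1,\dots,\gamma_n)V$, where $U,V$ are unimodular and
$\gamma_1\mid\dots\mid\gamma_n$ are monic. The $\gamma_i$ are the
{\em invariant factors} of $G(s)$.

A matrix $X\in\FF^{n\times n}$ makes $\FF^n$ an $\FF[s]$-module $M_X$, with
$sx=Xx$. If $\alpha_1,\dots,\alpha_n$ are the invariant factors of $sI_n-X$,
then
\begin{equation}\label{eqmodule}
M_X\cong \FF[s]/(\alpha_1)\oplus\dots\oplus\FF[s]/(\alpha_n).
\end{equation}
When we say that a module is generated by $r$ elements, some of them may be
zero.

A {\em pencil} $G(s)=G_0+sG_1$, with $G_0,G_1\in\FF^{n\times n}$, is
{\em regular} if $\det G(s)\neq0$. Its {\em spectrum} $\Lambda(G(s))$ then
consists of the $\lambda\in\overline{\FF}\cup\{\infty\}$ for which $G(\lambda)$
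is singular, where $G(\infty)=G_1$. We write $G(s)\se H(s)$
({\em strict equivalence}) if $G(s)=QH(s)R$ for some $Q,R\in\Gl_n(\FF)$.

For any pencil we put $G(s,t)=tG_0+sG_1$. If $G(s)$ is regular, let $\Delta_k$
be the greatest common divisor of the $k\times k$ minors of $G(s,t)$, with
$\Delta_0=1$. The homogeneous polynomials $\Gamma_k=\Delta_k/\Delta_{k-1}$,
$1\le k\le n$, are the {\em homogeneous invariant factors} of $G(s)$. They are
defined up to nonzero constants, which we disregard, and they are unchanged by
strict equivalence. The invariant factors of $G(s,1)$ are the $\Gamma_k(s,1)$,
and those of $G(1,t)$ are the $\Gamma_k(1,t)$. Invariant factors of either kind
are taken to be $1$ for indices below $1$, and $0$ for indices above $n$.

Finally, for nonzero homogeneous polynomials $\Gamma,\Omega\in\FF[s,t]$,
\begin{equation}\label{eqcharts}
\Gamma\mid\Omega
\quad\Longleftrightarrow\quad
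\Gamma(s,1)\mid\Omega(s,1)\ \mbox{ and }\ \Gamma(1,t)\mid\Omega(1,t).
\end{equation}
Indeed, the first condition on the right compares the multiplicities of the
irreducible factors other than $t$, and the second those of the irreducible
factors other than $s$.

\section{Statement of the problem}
\label{secproblem}

From now on, $r$ is a nonnegative integer, and $A(s)=A_0+sA_1$ and
$B(s)=B_0+sB_1$ are regular $n\times n$ pencils over $\FF$ with homogeneous
invariant factors $\phi_1\mid\dots\mid\phi_n$ and $\psi_1\mid\dots\mid\psi_n$,
respectively.

\begin{problem}\label{problem}
Decide whether $A(s)+P(s)\se B(s)$ for some pencil $P(s)$ of rank at most $r$.
\end{problem}

The answer found in \cite{BaRo19} is the interlacing condition
\begin{equation}\label{eqinter}
\phi_{i-r}(s,t)\mid\psi_i(s,t)\mid\phi_{i+r}(s,t),\quad 1\le i\le n.
\end{equation}
By our conventions on the indices, it can also be written symmetrically:
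\begin{equation}\label{eqsym}
\phi_{i-r}\mid\psi_i\quad\mbox{and}\quad\psi_{i-r}\mid\phi_i,\qquad 1\le i\le n.
\end{equation}

\section{Low rank perturbation of regular pencils}
\label{secmain}

\subsection{Necessity of the conditions}

\begin{lemma}\label{lemmanec}
Let $G,H\in\FF[s]^{n\times n}$ be nonsingular, with invariant factors
$\alpha_1\mid\dots\mid\alpha_n$ and $\beta_1\mid\dots\mid\beta_n$,
respectively. If $\rank(G-H)\le r$, then $\beta_i\mid\alpha_{i+r}$ for
$1\le i\le n-r$.
\end{lemma}

\begin{proof}
After multiplying $G$ and $H$ by the same unimodular matrices, we may assume
that $G=\diag(\alpha_1,\dots,\alpha_n)$. Fix $i$ and put $k=i+r$. Separating
the first $i-1$ diagonal entries of the Smith form of $H$ from the others gives
$H=Z+\beta_iC$, where $\rank Z=i-1$ and $C$ is a polynomial matrix. Then
$G-\beta_iC=(G-H)+Z$ has rank less than $k$, so its leading $k\times k$ block
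$$
\diag(\alpha_1,\dots,\alpha_k)-\beta_iC_k
$$
is singular. Multiplying this block by the polynomial matrix
$D=\diag(\alpha_k/\alpha_1,\dots,\alpha_k/\alpha_k)$, we get
$\det(\alpha_kI_k-\beta_iDC_k)=0$. Thus $\alpha_k/\beta_i$ is a root of the
characteristic polynomial of $DC_k$, which is monic with coefficients in
$\FF[s]$. By the rational root theorem, $\alpha_k/\beta_i\in\FF[s]$.
\end{proof}

\begin{proposition}\label{propnec}
If $A(s)+P(s)\se B(s)$ for a pencil $P(s)$ of rank at most $r$, then
(\ref{eqinter}) holds.
\end{proposition}

\begin{proof}
We may assume that $B(s)=A(s)+P(s)$. The minors of $P(s,t)$ are homogeneous, so
$P(1,t)$ has the same rank as $P(s,1)=P(s)$. Apply Lemma \ref{lemmanec} to
$A(s,1),B(s,1)$ and to $A(1,t),B(1,t)$. By (\ref{eqcharts}),
$\psi_i\mid\phi_{i+r}$ for $1\le i\le n-r$. Exchanging the two pencils gives
$\phi_i\mid\psi_{i+r}$ for the same $i$.
\end{proof}

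\subsection{Sufficiency of the conditions}

The first lemma turns interlacing into an embedding of modules.

\begin{lemma}\label{lemmaembed}
Let $r\ge1$, and let $\alpha_i,\gamma_i\in\FF[s]$ be monic polynomials with
$\alpha_{i-r}\mid\gamma_i\mid\alpha_i$ for $1\le i\le n$, where $\alpha_i=1$
for $i<1$. Put
$$
T=\bigoplus_{i=1}^n\FF[s]/(\gamma_i),\qquad M=\bigoplus_{i=1}^n\FF[s]/(\alpha_i).
$$
Then there is an injective homomorphism $f:T\to M$ such that $M/f(T)$ is
generated by $r$ elements.
\end{lemma}

\begin{proof}
Let $z_i\in T$ and $x_i\in M$ be the classes of $1$ in the $i$-th summands, and
let $x_i=0$ for $i<1$. Define
$$
f(z_i)=\frac{\alpha_i}{\gamma_i}\,x_i+x_{i-r},\quad 1\le i\le n.
$$
Both terms on the right are annihilated by $\gamma_i$, so $f$ is a well defined
homomorphism.

A nonzero $z\in T$ can be written as $p_1z_1+\dots+p_kz_k$, with
$p_i\in\FF[s]$ and $\gamma_k\nmid p_k$. The $k$-th component of $f(z)$ is then
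$p_k(\alpha_k/\gamma_k)x_k\neq0$. Hence $f$ is injective.

Modulo $f(T)$, each $x_i$ with $1\le i\le n-r$ is a multiple of $x_{i+r}$.
Hence $x_{n-r+1},\dots,x_n$ generate the quotient.
\end{proof}

The second lemma produces the perturbation.

\begin{lemma}\label{lemmaextend}
Let $M_1,M_2$ be $\FF[s]$-modules of dimension $n$. Suppose that there are a
module $T$ and injective homomorphisms $f_j:T\to M_j$, $j=1,2$, such that each
$M_j/f_j(T)$ is generated by $r$ elements. Then there is an $\FF$-linear
bijection $S:M_1\to M_2$ such that the map $x\mapsto sS(x)-S(sx)$ has rank at
most $r$.
\end{lemma}

\begin{proof}
We construct the graph of $S$. Let $\pi_1,\pi_2$ be the projections of
$M_1\oplus M_2$ onto its summands. Consider the pairs $(V,W)$ of
$\FF$-subspaces of $M_1\oplus M_2$ such that
\begin{enumerate}
\item[(a)] $V+sV\subseteq W$ and $\dim W\le\dim V+r$;
\item[(b)] $\pi_1$ and $\pi_2$ are injective on $V$;
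\item[(c)] $\pi_j(W)$ generates the module $M_j$, for $j=1,2$.
\end{enumerate}
Such pairs exist. Take the submodule $V=\{(f_1(z),f_2(z)):z\in T\}$, and let
$W$ be spanned by $V$ and $(u_1,v_1),\dots,(u_r,v_r)$, where the $u_k$ generate
$M_1$ modulo $f_1(T)$ and the $v_k$ generate $M_2$ modulo $f_2(T)$.

Let $(V,W)$ be such a pair, with $\dim V<n$. We show that it can be enlarged.
For $j=1,2$, the subspace
$$
W_j=\{w\in W:\pi_j(w)\in\pi_j(V)\}
$$
is different from $W$. Otherwise $\pi_j(W)=\pi_j(V)$; this space would be a
submodule by (a), hence all of $M_j$ by (c), although its dimension is less
than $n$. Over any field, a vector space is not the union of two proper
subspaces: if $a\notin W_1$ and $b\notin W_2$, then one of $a$, $b$, $a+b$ lies
in neither. So we can choose $w\in W\setminus(W_1\cup W_2)$ and form the pair
$$
(V+\FF w,\ W+\FF sw).
$$
It satisfies (b) by the choice of $w$. It satisfies (a) because $w\in W$, the
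first space has gained one dimension, and the second has gained at most one. It
satisfies (c) because the second space contains $W$.

Repeating this step, we reach a pair with $\dim V=n$. By (b), $V$ is the graph
of a linear bijection $S:M_1\to M_2$. For $x\in M_1$, (a) gives
$$
\bigl(0,\ sS(x)-S(sx)\bigr)=s\bigl(x,S(x)\bigr)-\bigl(sx,S(sx)\bigr)
\in W\cap\ker\pi_1.
$$
Since $\pi_1(W)=M_1$, the space $W\cap\ker\pi_1$ has dimension
$\dim W-n\le r$.
\end{proof}

Together, the two lemmas settle the case in which $\infty$ is an eigenvalue of
neither pencil.

\begin{proposition}\label{propsuf}
If $A_1$ and $B_1$ are invertible and (\ref{eqinter}) holds, then
$A(s)+P_0\se B(s)$ for some $P_0\in\FF^{n\times n}$ of rank at most $r$.
\end{proposition}

\begin{proof}
Write $A(s)=A_1(sI_n-X)$ and $B(s)=B_1(sI_n-Y)$. The invariant factors of
$sI_n-X$ and $sI_n-Y$ are $\alpha_i=\phi_i(s,1)$ and $\beta_i=\psi_i(s,1)$. Put
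$\gamma_i=\gcd(\alpha_i,\beta_i)$. By (\ref{eqsym}),
$$
\alpha_{i-r}\mid\gamma_i\mid\alpha_i,\qquad
\beta_{i-r}\mid\gamma_i\mid\beta_i,\qquad 1\le i\le n.
$$
If $r\ge1$, then by (\ref{eqmodule}) and Lemma \ref{lemmaembed} the module
$T=\bigoplus_i\FF[s]/(\gamma_i)$ embeds in $M_X$ and in $M_Y$, with quotients
generated by $r$ elements. Lemma \ref{lemmaextend} gives $S\in\Gl_n(\FF)$ such
that
$$
\rank(YS-SX)\le r.
$$
If $r=0$, then $\alpha_i=\beta_i$ for all $i$, and a module isomorphism
$S:M_X\to M_Y$ has the same property. In both cases
$P_0=A_1(X-S^{-1}YS)$ has rank at most $r$, and
$A(s)+P_0=A_1S^{-1}(sI_n-Y)S\se B(s)$.
\end{proof}

A change of variable now gives the main theorem of \cite{BaRo19}.

\begin{theorem}[Baraga\~na and Roca]\label{mainth}
Let $A(s),B(s)$ be regular $n\times n$ pencils over a field $\FF$, with
homogeneous invariant factors $\phi_1\mid\dots\mid\phi_n$ and
$\psi_1\mid\dots\mid\psi_n$, and let $r\ge0$ be an integer. Suppose that some
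$c\in\FF\cup\{\infty\}$ lies outside $\Lambda(A(s))\cup\Lambda(B(s))$. Then
$A(s)+P(s)\se B(s)$ for some pencil $P(s)\in\FF[s]^{n\times n}$ of rank at most
$r$ if and only if (\ref{eqinter}) holds.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{propnec}, and sufficiency for $c=\infty$ is
Proposition \ref{propsuf}. Suppose that $c\in\FF$ and that (\ref{eqinter})
holds. Define two pencils by
$$
A'(s,t)=A(cs+t,s)=tA_1+sA(c),\qquad B'(s,t)=B(cs+t,s)=tB_1+sB(c).
$$
The substitution $(s,t)\mapsto(cs+t,s)$ is an automorphism of $\FF[s,t]$, with
inverse $(s,t)\mapsto(t,s-ct)$. It therefore respects minors, greatest common
divisors and divisibility, and so the homogeneous invariant factors of $A'$ and
$B'$ satisfy (\ref{eqinter}). Since $A(c)$ and $B(c)$ are invertible,
Proposition \ref{propsuf} gives $P_0\in\FF^{n\times n}$ of rank at most $r$ and
$Q,R\in\Gl_n(\FF)$ such that
$$
A'(s,t)+tP_0=QB'(s,t)R.
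$$
Applying the inverse substitution and setting $t=1$, we obtain
$A(s)+(s-c)P_0=QB(s)R$.
\end{proof}

\begin{remark}\label{remmatrices}
\rm
Take $A_1=B_1=I_n$. Lemma \ref{lemmanec} and the proof of Proposition
\ref{propsuf} show that $X$ differs in rank at most $r$ from a matrix similar
to $Y$ if and only if $\alpha_{i-r}\mid\beta_i\mid\alpha_{i+r}$ for
$1\le i\le n$. So the theorem of Thompson, Silva and Zaballa has been proved
along the way, over every field.
\end{remark}

The following example shows the enlargement step of Lemma \ref{lemmaextend} at
work.

\begin{example}
\rm
Let $\FF$ be any field, $n=4$ and $r=2$. Let the $\alpha_i$ be $1,1,s^2,s^2$
and the $\beta_i$ be $1,1,s-1,(s-1)^3$, and call $x_i$ and $y_i$ the generators
of the cyclic summands of the two modules. Here $T=0$. We start with $V=0$ and
with $W$ spanned by $a=(x_3,y_3)$ and $b=(x_4,y_4)$. In the first three steps
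we can take $w=a$, $b$, $sb$. In the last step neither $sa=(sx_3,y_3)$ nor
$s^2b=(0,s^2y_4)$ is allowed, but their sum is. Thus $S$ sends the basis
$x_3,\,x_4,\,sx_4,\,sx_3$ to the basis $y_3,\,y_4,\,sy_4,\,y_3+s^2y_4$. In
these bases, multiplication by $s$ has the matrices
$$
X=\begin{bmatrix}0&0&0&0\\0&0&0&0\\0&1&0&0\\1&0&0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}1&0&-1&-2\\0&0&0&1\\0&1&0&-3\\0&0&1&3\end{bmatrix},
$$
and indeed $\rank(Y-X)=2$.
\end{example}

\section{Conclusions}
\label{secconclusions}

We have derived the theorem of Baraga\~na and Roca, together with the matrix
theorem on which its original proof depends, from three elementary lemmas. The
proof is constructive: once the decompositions (\ref{eqmodule}) are known, the
perturbation is obtained after at most $n$ enlargement steps, each of which
involves only linear algebra over $\FF$.

The point $c$ serves only to represent both pencils by $n$-dimensional
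$\FF[s]$-modules, and it plays no role in the proof of necessity. The remaining
case of Problem \ref{problem}, in which $\FF$ is finite and the two spectra
cover $\FF\cup\{\infty\}$, lies outside Theorem \ref{mainth}. It is solved in
\cite{BaDoRoSt20}, and we have not reproved it here.

\end{document}
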